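\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\Bes}{\dot B^{-1}_{\infty,\infty}}

\begin{document}
\title[Scaled energies in $\Bes$]{A Short Proof of the Scaled Energy Bound for Navier-Stokes Solutions in $\Bes$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Seregin and Zhou that a suitable weak solution to the three dimensional Navier-Stokes equations has bounded scaled energies if it lies in $L_\infty(0,T;\Bes)$. The proof works at a single scale and rests on subtracting a radial mollification from the solution. The bound obtained depends on the Besov norm alone.
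\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Seregin and Zhou \cite{SZ}, according to which a bound in $\Bes$ rules out all singularities except those of Type I. We begin with the setting of that paper. Write $B(x_0,r)$ for a ball in $\mathbb R^3$, and put $z_0=(x_0,t_0)$, $Q(z_0,r)=B(x_0,r)\times]t_0-r^2,t_0[$, and $Q_T=\mathbb R^3\times]0,T[$.

\begin{definition}\label{sws}
A \emph{suitable weak solution} in $Q_T$ is a pair $v,q$ with the following properties.

(i) For every $0<\tau<T$,
$$v\in L_\infty(\tau,T;L_{2,loc})\cap L_2(\tau,T;W^1_{2,loc}),\qquad q\in L_{3/2}(\tau,T;L_{3/2,loc}).$$

(ii) As distributions in $Q_T$,
$$\partial_tv+v\cdot\nabla v-\Delta v=-\nabla q,\qquad \Div v=0.$$

(iii) If $Q(z_0,R)\subset Q_T$ and $0\le\varphi\in C_0^\infty(B(x_0,R)\times]t_0-R^2,t_0+R^2[)$, then, for almost all $t\in]t_0-R^2,t_0[$,
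\begin{multline*}
\int\varphi|v|^2(x,t)\,dx+2\int_{t_0-R^2}^t\int\varphi|\nabla v|^2\,dxd\tau\\
\le\int_{t_0-R^2}^t\int\Big(|v|^2(\partial_t\varphi+\Delta\varphi)+(|v|^2+2q)\,v\cdot\nabla\varphi\Big)dxd\tau.
\end{multline*}
\end{definition}

The scaled energy quantities are
\begin{align*}
A(z_0,r)&=\esssup_{t_0-r^2<t<t_0}\frac1r\int_{B(x_0,r)}|v|^2dx,&
E(z_0,r)&=\frac1r\int_{Q(z_0,r)}|\nabla v|^2dz,\\
C(z_0,r)&=\frac1{r^2}\int_{Q(z_0,r)}|v|^3dz,&
D(z_0,r)&=\frac1{r^2}\int_{Q(z_0,r)}|q|^{3/2}dz,
\end{align*}
where $dz=dxdt$, and $G=\max\{A,E,C\}$. With $S(\tau)$ denoting the heat semigroup, the Besov norm of a tempered distribution $f$ is
$$\|f\|_{\Bes}=\sup_{\tau>0}\sqrt\tau\,\|S(\tau)f\|_{L_\infty(\mathbb R^3)}.$$
Throughout, $c$ stands for absolute positive constants.

\begin{theorem}\label{main}
Let $v,q$ be a suitable weak solution in $Q_T$ such that
\begin{equation}\label{hyp}
M:=\|v\|_{L_\infty(0,T;\Bes(\mathbb R^3))}<\infty,
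\end{equation}
and let $z_0\in\mathbb R^3\times]0,T]$. Then
\begin{equation}\label{universal}
G(z_0,r)\le c\,(M^2+M^6)\qquad\text{for all }0<r<\tfrac12\sqrt{t_0}.
\end{equation}
In particular, for $r_0\le\frac12\min\{1,t_0\}$,
\begin{equation}\label{SZest}
\sup_{0<r<r_0}G(z_0,r)\le c\Big\{[C(z_0,1)+D(z_0,1)]\,r_0^{1/2}+M^2+M^6\Big\}.
\end{equation}
\end{theorem}

Estimate \eqref{SZest} is the main theorem of \cite{SZ}; if $t_0<1$, we read $C(z_0,1)$ and $D(z_0,1)$ as integrals over $Q(z_0,1)\cap Q_T$. It follows from \eqref{universal}, because $\min\{1,t_0\}\le\sqrt{t_0}$ and the extra term is non-negative.

By \eqref{universal}, every singular point is of Type I in the sense of \cite{SZ}, that is, $\min\{A,E,C\}$ stays bounded as $r\to0$. We refer to \cite{SZ} for the applications to axially symmetric solutions and to small $M$. Earlier results under the stronger assumption $v\in L_\infty(0,T;BMO^{-1})$ are in \cite{LZ,Se}, and for small $M$ see also \cite{CS}. For bounded ancient solutions, a universal bound under the same Besov assumption appears in \cite[Lemma 6.1]{James}, where it is derived from local interpolation and a pressure decomposition.

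The proof in \cite{SZ} starts from a refined Gagliardo-Nirenberg inequality. This is localised by a multiplier lemma for $\Bes$, proved there in an appendix, and is then combined with a decay estimate for the pressure in an iteration from scale $1$ down to scale $r$. None of these steps is needed here. Instead, we subtract a compactly supported radial mollification. For the velocity, the subtracted part is bounded pointwise in terms of $M$, and the remainder is small compared with $\nabla v$. For the pressure, the subtraction cancels the harmonic part exactly, by the mean value property. Nothing is then left to transport from one scale to another. Apart from elementary facts about mollifiers and harmonic functions, we quote only the $L_{3/2}$-boundedness of the Riesz transforms.

Several of the ideas have precedents. Splitting a function into a bounded smooth part and a remainder is the usual route to refined Sobolev inequalities \cite{GMO,Le}. Removing the harmonic pressure by subtracting a spatially smooth field from the velocity is an idea of Wolf \cite{Wo}, who uses a projection defined by the stationary Stokes system. Variants based on a localised Biot-Savart law are in \cite{CLM,Kw}. Pressure-free Caccioppoli inequalities close to Lemma \ref{cacc} are known from that approach, see \cite{JWZ} and, for Morrey spaces, \cite{JWW}. Our point is that a plain convolution can replace these projections, and that the same convolution also handles the Besov norm. The closing absorption is a form of the classical lemma \cite[Chapter V, Lemma 3.1]{Gi}.

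\section{Proof of the Main Result}

We abbreviate $B(R)=B(0,R)$ and $Q(R)=Q(0,R)$. Fix a radial function $0\le\rho\in C_0^\infty(B(1))$ with integral $1$. For $\ell>0$, put $\rho_\ell(x)=\ell^{-3}\rho(x/\ell)$ and $f_\ell=\rho_\ell*f$, the convolution being in $x$ only.

The first lemma contains all that we need to know about the Besov norm.

\begin{lemma}\label{split}
Let $f\in W^1_{2,loc}(\mathbb R^3)$ and $\|f\|_{\Bes}\le M$. Then, for $\ell>0$ and $0<R\le2$,
\begin{gather}
|f_\ell|\le cM\ell^{-1},\qquad|\nabla f_\ell|\le cM\ell^{-2},\label{low}\\
\int_{B(R)}|f|^2dx\le c\,\ell^2\int_{B(R+\ell)}|\nabla f|^2dx+cM^2\ell^{-2},\label{L2}\\
\int_{B(R)}|f|^3dx\le cM\ell\int_{B(R+\ell)}|\nabla f|^2dx+cM^3\ell^{-3}.\label{L3}
\end{gather}
\end{lemma}

\begin{proof}
For $\psi\in C_0^\infty(\mathbb R^3)$, the heat equation gives
$$\psi*f=\psi*S(\ell^2)f-\int_0^{\ell^2}\Delta\psi*S(\tau)f\,d\tau.$$
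Hence $|\psi*f|\le M(\ell^{-1}\|\psi\|_{L_1}+2\ell\|\Delta\psi\|_{L_1})$. Taking $\psi=\rho_\ell$ and $\psi=\partial_i\rho_\ell$, we get \eqref{low}.

Let $N=\|\nabla f\|_{L_2(B(R+\ell))}$. Integrating $\nabla f$ along segments, we have
$$\|f-f_h\|_{L_2(B(R))}\le hN\qquad\text{for }0<h\le\ell.$$
With $h=\ell$, this and \eqref{low} give \eqref{L2}. They also give
$$\int_{B(R)}|f_{h/2}-f_h|^3dx\le\|f_{h/2}-f_h\|_{L_\infty}\|f_{h/2}-f_h\|^2_{L_2(B(R))}\le cMhN^2.$$
Take cube roots and sum over $h=\ell,\ell/2,\ell/4,\dots$. The sum of the differences telescopes, so $\|f-f_\ell\|_{L_3(B(R))}\le c(M\ell N^2)^{1/3}$. Together with \eqref{low}, this is \eqref{L3}.
\end{proof}

Now fix $z_0$ and $r<\frac12\sqrt{t_0}$, and replace $v$ and $q$ by
$$r\,v(x_0+rx,t_0+r^2t),\qquad r^2q(x_0+rx,t_0+r^2t).$$
The new pair is a suitable weak solution in $\mathbb R^3\times]-a,0[$, where $a=t_0/r^2>4$. Its Besov norm is at most $M$ for almost all $t$, and $G(z_0,r)$ has become $G(0,1)$. For $1\le s\le2$, set
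$$\Phi(s)=\esssup_{-s^2<t<0}\int_{B(s)}|v|^2dx+\int_{Q(s)}\big(|\nabla v|^2+|v|^3\big)dz.$$
Since $a>4$, condition (i) and \eqref{L3} show that $\Phi(2)<\infty$. Since $G(0,1)\le\Phi(1)$, it remains to bound $\Phi(1)$.

The second lemma is a local energy estimate in which the pressure does not appear.

\begin{lemma}\label{cacc}
If $1\le s<s+2\delta\le2$, then
\begin{equation}\label{caccest}
\Phi(s)\le c\int_{Q(s+2\delta)}\Big(\frac{|v|^2}{\delta^2}+\frac{|v|^3}{\delta}\Big)dz+\frac{cM^2}{\delta^4}.
\end{equation}
\end{lemma}

\begin{proof}
Put $Q'=Q(s+\delta)$, $Q''=Q(s+2\delta)$, and
$$F=v\otimes v,\qquad u=v_\delta,\qquad w=v-u,\qquad p=q-q_\delta.$$

We first estimate $p$. For almost all $t$, (ii) gives $-\Delta q=\partial_i\partial_jF_{ij}$. Let $\pi=R_iR_j(\mathbf 1_{B(s+2\delta)}F_{ij})$, where $R_i$ are the Riesz transforms. These are bounded on $L_{3/2}(\mathbb R^3)$, see \cite[Chapters II and III]{St}, so
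$$\|\pi\|_{L_{3/2}(\mathbb R^3)}\le c\|v\|^2_{L_3(B(s+2\delta))}.$$
The function $q-\pi$ is harmonic in $B(s+2\delta)$. As $\rho$ is radial, the mean value property gives $(q-\pi)_\delta=q-\pi$ in $B(s+\delta)$. In other words, $p=\pi-\pi_\delta$ there. Integrating in time, we obtain
\begin{equation}\label{pressure}
\|p\|_{L_{3/2}(Q')}\le c\|v\|^2_{L_3(Q'')}.
\end{equation}

Next, we write the energy inequality for $w$. With $L=\partial_t-\Delta$, conditions (ii) and (iii) give, as distributions in $Q'$,
\begin{gather*}
Lv=-\Div F-\nabla q,\qquad Lu=-\Div F_\delta-\nabla q_\delta,\\
L|v|^2+2|\nabla v|^2\le-\Div\big(|v|^2v+2qv\big).
\end{gather*}
Since $|w|^2=|v|^2-u\cdot(2v-u)$, the product rule yields
$$L|w|^2+2|\nabla w|^2=L|v|^2+2|\nabla v|^2-2u\cdot Lv-2w\cdot Lu.$$
Here $u\cdot Lv$ is the distribution $\varphi\mapsto\int(F+qI):\nabla(\varphi u)\,dz$. The identity is justified by mollifying $v$ in space and time and passing to the limit, because $v,u,\nabla u\in L_3$, $\nabla v\in L_2$, and $F,q,Lu\in L_{3/2}$ locally. The fields $u$ and $w$ are divergence free, so the terms containing the pressure add up to
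$$-2\Div(qv)+2\Div(qu)+2\Div(q_\delta w)=-2\Div(pw).$$
Therefore
\begin{equation}\label{relative}
L|w|^2+2|\nabla w|^2\le-\Div\big(|v|^2v+2pw\big)+2u\cdot\Div F+2w\cdot\Div F_\delta.
\end{equation}

Choose a smooth function $0\le\varphi\le1$ that equals $1$ on $Q(s)$, vanishes near the lateral boundary and the bottom of $Q'$, and satisfies $|\nabla\varphi|\le c\delta^{-1}$ and $|\partial_t\varphi|+|\Delta\varphi|\le c\delta^{-2}$. Test \eqref{relative} with $\varphi$ times smooth approximations of the indicator function of $]-\infty,t[$. Taking the essential supremum over $t<0$, we find
\begin{multline*}
\esssup_{-s^2<t<0}\int_{B(s)}|w|^2dx+\int_{Q(s)}|\nabla w|^2dz\\
\le c\int_{Q'}\Big(\frac{|w|^2}{\delta^2}+\frac{|v|^3+|p||w|+|v|^2|u|}{\delta}+|v|^2|\nabla u|+|w||\nabla F_\delta|\Big)dz.
\end{multline*}
By Young's inequality for convolutions,
\begin{gather*}
\|w\|_{L_2(Q')}\le c\|v\|_{L_2(Q'')},\qquad\delta\|\nabla F_\delta\|_{L_{3/2}(Q')}\le c\|v\|^2_{L_3(Q'')},\\
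\|w\|_{L_3(Q')}+\|u\|_{L_3(Q')}+\delta\|\nabla u\|_{L_3(Q')}\le c\|v\|_{L_3(Q'')}.
\end{gather*}
These bounds, \eqref{pressure}, and H\"older's inequality show that the integral over $Q'$ is at most the first term on the right of \eqref{caccest}. The same term bounds $\int_{Q(s)}|v|^3dz$, as $\delta\le1$. Finally, $v=w+u$, and by \eqref{low} the field $u$ contributes at most $cM^2\delta^{-4}$ to the two quadratic terms of $\Phi(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $1\le s<2$ and $0<\varepsilon\le1$, and put
$$\delta=\frac{2-s}6,\qquad\ell=\frac{\varepsilon\delta}{1+M}.$$
Apply \eqref{L2} and \eqref{L3}, with $R=s+2\delta$, to the right hand side of \eqref{caccest} at almost every time. We have $\ell\le\delta$ and
$$\frac{\ell^2}{\delta^2}+\frac{M\ell}{\delta}\le2\varepsilon,\qquad
\frac{M^2}{\delta^2\ell^2}+\frac{M^3}{\delta\ell^3}\le\frac{c\,(M^2+M^6)}{\varepsilon^3\delta^4}.$$
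Hence, with an absolute constant $c_1\ge1$,
\begin{equation}\label{step}
\Phi(s)\le c_1\varepsilon\,\Phi(s+3\delta)+\frac{c_1(M^2+M^6)}{\varepsilon^3(2-s)^4}.
\end{equation}
Let $X=\sup_{1\le s<2}(2-s)^4\Phi(s)$, which is finite because $\Phi(2)<\infty$. Multiply \eqref{step} by $(2-s)^4$ and note that $2-(s+3\delta)=\frac12(2-s)$. This gives
$$X\le16c_1\varepsilon X+c_1\varepsilon^{-3}(M^2+M^6).$$
With $\varepsilon=1/(32c_1)$, we conclude that
$$G(0,1)\le\Phi(1)\le X\le c\,(M^2+M^6).$$
This is \eqref{universal}, and \eqref{SZest} follows.
\end{proof}

\end{document}
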